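\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,stmaryrd,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Fl}{\mathbb{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
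\newcommand{\mres}{\mathbin{\vrule height 1.4ex depth 0pt width 0.12ex\vrule height 0.12ex depth 0pt width 1ex}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\sign}{sign}

\title{Multi-material transport without monotonicity:\\ sharp conditions for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multi-material transport problem in $\R^n$ with arbitrary marginals, for a cost $\cost:\R^m\to[0,\infty)$ which is even, lower semi-continuous and subadditive. Marchese, Massaccesi, Stuvard and Tione proved that minimizers exist when $\cost$ is also monotone. We remove monotonicity for all admissible costs growing at infinity at least like $(\log|\theta|)^{1/n}$. For costs of order $O(|\theta|^\alpha)$ at the origin, we determine exactly which growth at infinity guarantees existence for any number of materials: linear growth if $\alpha\le 1-1/n$, growth of order $(\log|\theta|)^{1-\alpha}$ if $1-1/n<\alpha<1$, and mere divergence if $\alpha=1$. We also prove stability of minimizers without monotonicity and without assuming a bound on their masses. The positive results, including existence for monotone costs, hold when length is measured in an arbitrary norm. In particular, we remove the hypermetricity assumption from a theorem of Bellettini and Marchese.
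\end{abstract}

\maketitle

\noindent{\sc Keywords:} Multi-material transport, Branched transportation, Non-monotone costs, Density estimates, Normal currents.

\smallskip
\noindent{\sc MSC:} 49Q10, 49Q15, 49Q20.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When several goods share a transportation network, one of them may make another cheaper to move, as a diluent does for a viscous fluid. Even for a single good, a full container may be cheaper to ship than a partly filled one. In these situations joint transportation is still convenient, but the cost does not increase with the amounts transported. It may then pay to let a material circulate along a closed loop, although nobody supplies or demands it. The question addressed here is whether optimal networks still exist.

In Xia's model of branched transportation \cite{Xia03}, a network is a $1$-dimensional current with prescribed boundary, and a flow of intensity $\theta$ costs $|\theta|^\alpha$ per unit length. Brancolini and Wirth \cite{BW} treated general non-decreasing subadditive costs. The version with $m$ materials was introduced in \cite{MMT} for discrete data, and extended to arbitrary marginals by Marchese, Massaccesi, Stuvard and Tione \cite{MMST}. There, networks are normal currents with coefficients in $\R^m$, and the energy is the relaxation of $\int\cost(\theta)\,d\Ha^1$ from finite graphs. The main theorem of \cite{MMST} gives a minimizer whenever $\cost$ is even, positive outside the origin, lower semi-continuous, subadditive and \emph{monotone} in each orthant.

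Monotonicity is the source of compactness in that theorem. It allows one to delete all cycles, after which the multiplicities are bounded by the mass of the marginals, and the energy controls the mass. The same mechanism is used by Bellettini and Marchese \cite{BM}, who prove existence for an anisotropic single-material problem when the ambient norm is hypermetric. Lohmann, Schmitzer and Wirth \cite{LSW} allow $\cost$ to be any norm on $\R^m$, in which case the energy is comparable to the mass from the start. We know of no existence result for arbitrary marginals and costs which are neither monotone, in some basis, nor of linear growth.

We prove such a result for costs which are \emph{admissible}, in the sense used in \cite{BW,MMST} to ensure that all marginals can be joined with finite energy. The only further requirement is a logarithmic growth at infinity. For instance, if $\alpha>1-1/n$, we cover the $\alpha$-th power of any norm on $\R^m$, and the single-material cost $|\theta|^\alpha+|\sin\pi\theta|$. Cycles cannot be deleted in this setting, so we estimate them. A comparison with cones bounds the energy density of a minimizer by a nonlinear potential of the marginals, and this potential turns out to be large only on sets of exponentially small energy. Away from the marginals, the comparison is the one behind the monotonicity formula for transport paths, see \cite{Xia04}. The way we split the potential follows Hedberg's approach to exponential integrability \cite{Hed}.

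We then show that the assumptions are sharp in the scale of power bounds $\cost(\theta)=O(|\theta|^\alpha)$ at the origin. For $\alpha>1-1/n$, any slower growth at infinity admits a counterexample. For $\alpha\le1-1/n$, every sublinear growth does. Thus the exponent $1-1/n$, which for monotone costs governs the finiteness of the minimal energy, governs for general costs whether a finite infimum is attained.

Section \ref{s:notation} collects notation and known facts on currents. Section \ref{s:problem} contains the formulation of the problem and our main statements. After establishing some properties of the energy in Section \ref{s:prelim}, we prove existence and stability in Section \ref{s:existence}. The counterexamples are constructed in Section \ref{s:sharp}.

\section{Basic notation}\label{s:notation}

Throughout, $n\ge2$, $\sigma$ is a norm on $\R^n$, and $B(x,r)$ is the open ball for $\sigma$. Euclidean norms, also of matrices, are denoted by $|\cdot|$. For a vector-valued measure $\xi$, we write $\|\xi\|$ for its total variation and $\M(\xi):=\|\xi\|(\R^n)$. The letters $c,C$ denote positive constants which may change from line to line.

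A current with coefficients in $\R^m$ is an $m$-tuple of real currents, and its flat norm $\Fl$ is the sum of the flat norms of the components. Currents are $1$-dimensional unless otherwise stated, and those of finite mass are identified with $\R^{n\times m}$-valued measures. A current $T$ is \emph{normal} if $\M(T)+\M(\partial T)<\infty$. It is \emph{rectifiable} if $T=(\tau\otimes\theta)\Ha^1\mres E$, where $E$ is countably $1$-rectifiable, $\tau$ is a Euclidean unit tangent field, and the multiplicity $\theta:E\to\R^m$ is integrable. It is \emph{polyhedral} if it is a finite sum of terms $\theta\cur{s}$, with $s$ an oriented segment. We use the following facts.

\begin{itemize}
\item[(F1)] Normal currents supported in a fixed compact set, with a fixed bound on $\M(T)+\M(\partial T)$, form an $\Fl$-compact set. Every compactly supported normal current is a flat limit of polyhedral currents with equibounded masses and supports. See \cite[4.2.17, 4.1.23]{Fed}.

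\item[(F2)] Every normal current splits as $T=T_\rec+T_\diff$, where $T_\rec$ is rectifiable and $\|T_\diff\|$ vanishes on countably $1$-rectifiable sets. See \cite{Sil} and \cite[Theorem 4.3]{MMST}.

\item[(F3)] Let $\ell:\R^n\to\R$ be linear and non-zero. The slices of a flat current satisfy $\int\Fl(\langle T,\ell,t\rangle)\,dt\le C\,\Fl(T)$. If $T$ is normal, then $T\mres d\ell=\int\langle T,\ell,t\rangle\,dt$ as measures, and a single countably $1$-rectifiable set contains the atoms of almost every slice. See \cite[4.3.1, 4.3.2]{Fed} and \cite[Theorem 7.4 and proof of Theorem 8.1]{AK}.

\item[(F4)] (Kantorovich duality.) A real measure $\xi$ with finite support and $\xi(\R^n)=0$ is the boundary of a polyhedral current, supported in the convex hull of $\spt\xi$, whose mass is $\sup\{\xi(u):\Lip u\le1\}$, the Lipschitz constant being Euclidean. This number is at most $C\,\Fl(\xi)$, where $C$ depends only on a bound for the diameter of $\spt\xi$.

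\item[(F5)] (Removal of cycles.) If $T$ is a real normal current, there is a Borel function $f:\R^n\to[0,1]$ such that $\partial(fT)=\partial T$ and the multiplicity of $(fT)_\rec$ is bounded by $\frac12\M(\partial T)$. See \cite[Proposition 3.8]{PS} and \cite[Lemma 6.1]{MMST}.
\end{itemize}

\section{The transport problem for general costs}\label{s:problem}

\subsection{Costs, fluxes and energy}

\begin{defn}[Cost]
A \emph{cost} is a function $\cost:\R^m\to[0,\infty)$ which is even, lower semi-continuous and subadditive, and which vanishes exactly at the origin. It is \emph{monotone} if $\cost(f_1\theta_1,\dots,f_m\theta_m)\le\cost(\theta)$ for all $\theta\in\R^m$ and $f\in[0,1]^m$.
\end{defn}

To a rectifiable current $R=(\tau\otimes\theta)\Ha^1\mres E$ we associate the measure
\[
\lambda_R:=\cost(\theta)\,\sigma(\tau)\,\Ha^1\mres E .
\]
Fix a compact convex set $K\subset\R^n$. The \emph{energy} of a flat current $T$ supported in $K$ is
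\begin{equation}\label{e:energy}
\E(T):=\inf\Big\{\liminf_{h\to\infty}\lambda_{P_h}(K)\ :\ P_h\text{ polyhedral},\ \spt P_h\subset K,\ \Fl(P_h-T)\to0\Big\}.
\end{equation}
This functional is even, subadditive and lower semi-continuous for the flat norm.

\begin{defn}[Transport problem]
A \emph{datum} is a finite $\R^m$-valued measure $\nu$ on $K$ with $\nu(K)=0$, that is, the difference of two compatible marginals. A \emph{flux} for $\nu$ is a normal current $T$ supported in $K$ with $\partial T=\nu$. We denote by $W(\nu)$ the infimum of $\E$ among fluxes for $\nu$, and call \emph{minimizer} a flux which attains it.
\end{defn}

For the Euclidean norm, the set $K$ plays no role and this is exactly the problem of \cite{MMST}; see Remark \ref{r:K}.

\subsection{Statement of the existence results}

\begin{defn}[Admissible cost]
A cost is \emph{admissible} if $\cost(\theta)\le\beta(|\theta|)$ for a concave non-decreasing function $\beta:[0,\infty)\to[0,\infty)$ with $\int_0^1\beta(x)x^{\frac1n-2}\,dx<\infty$. In this case we set
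\begin{equation}\label{e:omega}
\omega(s):=\int_0^1\beta(sx)\,x^{\frac1n-2}\,dx=s^{1-\frac1n}\int_0^s\beta(x)\,x^{\frac1n-2}\,dx,
\qquad \Lambda(t):=t\,\omega(1/t).
\end{equation}
\end{defn}

For monotone costs this is equivalent to \cite[Definition 7.1]{MMST}. Note that $\Lambda(t)=o(t^{1/n})$ as $t\to\infty$.

\begin{theorem}[Existence of minimizers]\label{t:existence}
Let $\sigma$ be any norm, and let $\cost$ be a cost satisfying one of the following assumptions:
\begin{itemize}
\item[(a)] $\cost$ is admissible, and
\begin{equation}\label{e:growth}
\lim_{|\theta|\to\infty}\cost(\theta)=\infty,\qquad
\liminf_{|\theta|\to\infty}\frac{\cost(\theta)}{\Lambda(\log|\theta|)}>0;
\end{equation}
\item[(b)] $\cost$ is monotone.
\end{itemize}
Then every datum admits a minimizer. In case {\rm(a)} the minimum is finite, and the multiplicity of the rectifiable part of every minimizer belongs to $L^p(\Ha^1)$ for all $p\in[1,\infty)$.
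\end{theorem}

Condition \eqref{e:growth} holds, whatever $\beta$ is, if $\cost(\theta)\ge c(\log|\theta|)^{1/n}$ for large $|\theta|$. Case (b) with the Euclidean norm is \cite[Theorem 3.10]{MMST}.

To discuss optimality, let $\alpha\in(0,1]$, and let $\psi:[0,\infty)\to[0,\infty)$ be concave and vanish exactly at $0$. We denote by $\mathscr C_m(\alpha,\psi)$ the class of costs on $\R^m$ such that
\[
\limsup_{\theta\to0}\frac{\cost(\theta)}{|\theta|^\alpha}<\infty,
\qquad
\liminf_{|\theta|\to\infty}\frac{\cost(\theta)}{\psi(|\theta|)}>0 .
\]

\begin{theorem}[Sharp growth conditions]\label{t:sharp}
Consider the condition
\begin{equation}\label{e:sharp}
\begin{cases}
\liminf_{t\to\infty}\psi(t)/t>0&\text{if }0<\alpha\le1-\frac1n,\\[2pt]
\liminf_{t\to\infty}\psi(t)/(\log t)^{1-\alpha}>0&\text{if }1-\frac1n<\alpha<1,\\[2pt]
\lim_{t\to\infty}\psi(t)=\infty&\text{if }\alpha=1.
\end{cases}
\end{equation}
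\begin{itemize}
\item[(i)] If \eqref{e:sharp} holds, then for every $m$, every norm and every cost in $\mathscr C_m(\alpha,\psi)$, each datum admits a minimizer.
\item[(ii)] If \eqref{e:sharp} fails and $m\ge55$, there are a continuous cost in $\mathscr C_m(\alpha,\psi)$ and a compactly supported datum $\nu$ such that, for the Euclidean norm, $W(\nu)$ is finite and is not attained.
\end{itemize}
\end{theorem}

We have not tried to lower the number of materials in (ii), and we do not know whether \eqref{e:sharp} is necessary when, for example, $m=1$.

\subsection{Stability}

\begin{theorem}[Stability of minimizers]\label{t:stability}
Let $\cost$ be admissible, with
\begin{equation}\label{e:strong}
\lim_{|\theta|\to\infty}\frac{\cost(\theta)}{\Lambda(\log|\theta|)}=\infty .
\end{equation}
Let $\nu_h\wto\nu$ be data, and let $T_h$ be a minimizer for $\nu_h$. Then $\sup_h\M(T_h)<\infty$, $W(\nu_h)\to W(\nu)$, and every subsequential weak-$*$ limit of $T_h$ is a minimizer for $\nu$.
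\end{theorem}

Again, growth of order $(\log|\theta|)^{1/n}$ is enough. In \cite[Theorem 3.12]{MMST} no growth is required, but the cost is monotone and the bound on the masses is a hypothesis. For a single material and monotone costs, stability is also known without admissibility \cite{CDM}.

\section{Preliminaries on the energy functional}\label{s:prelim}

For $s>0$ we have
\begin{equation}\label{e:cs}
\cc(s):=\inf_{0<|\theta|\le s}\frac{\cost(\theta)}{|\theta|}>0 .
\end{equation}
Indeed, choose an integer $k$ with $s\le k|\theta|\le2s$. Then $\cost(\theta)\ge\cost(k\theta)/k$, and $\cost$ has a positive minimum on $\{s\le|\cdot|\le2s\}$.

If $\E(T)<\infty$, there is a sequence $P_h$ realizing the infimum in \eqref{e:energy} such that $\lambda_{P_h}$ converges weakly-$*$ to some $\lambda$. We call $\lambda$ an \emph{energy measure} of $T$. It satisfies $\lambda(K)=\E(T)$.

\subsection{A local lower bound}
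The reduction to $0$-dimensional slices in the next lemma comes from \cite{CDMS} and \cite[Section 9]{MMST}. Those papers, and \cite{BM}, average over the directions of slicing. We localize and take a supremum instead, which works for every norm.

\begin{lem}\label{l:lower}
Let $T$ be normal and let $R_h$ be rectifiable, all supported in a common compact set. Assume that $\Fl(R_h-T)\to0$ and $\lambda_{R_h}\wto\lambda$. Then, with $c=c(n,\sigma)$,
\[
\lambda\ge\lambda_{T_\rec}+c\,\cc(s)\,\|T_\diff\|\qquad\text{for every }s>0 .
\]
In particular, $\E(P)=\lambda_P(K)$ for every polyhedral $P$ supported in $K$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\xi_h,\xi$ be finite $\R^m$-valued measures, with $\xi_h$ atomic and $\sum_h\Fl(\xi_h-\xi)<\infty$. Let $\xi^{\rm na}$ be the non-atomic part of $\xi$. We claim that, for every bounded open set $U$,
\begin{equation}\label{e:zero}
\liminf_h\sum_{x\in U}\cost(\xi_h(\{x\}))\ge\sum_{x\in U}\cost(\xi(\{x\}))+\cc(s)\|\xi^{\rm na}\|(U).
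\end{equation}
The indicator function of a cube $Q$ has bounded variation, so $\int|(\xi_h-\xi)(Q+y)|\,dy\le C_Q\,\Fl(\xi_h-\xi)$. After a suitable translation of the dyadic grid, we thus have $\xi_h(Q)\to\xi(Q)$ for all half-open dyadic cubes. Since $\cost$ is lower semi-continuous, and hence countably subadditive, the left-hand side of \eqref{e:zero} is at least $\sum\cost(\xi(Q))$, the sum being over the cubes $Q\subset U$ of any given generation.

Let $I\subset U$ be a finite set containing all atoms of $\xi$ in $U$ of norm at least $s/2$. Sufficiently small cubes $Q\subset U\setminus I$ satisfy $|\xi(Q)|\le s$, and so $\cost(\xi(Q))\ge\cc(s)|\xi(Q)|$. Letting the generation tend to infinity, we obtain the lower bound $\sum_{x\in I}\cost(\xi(\{x\}))+\cc(s)\|\xi\|(U\setminus I)$. Enlarging $I$ proves \eqref{e:zero}.

\emph{Step 2.} We may assume that $\sum_h\Fl(R_h-T)<\infty$. Let $\ell\ne0$ be linear with $|\ell|\le\sigma$, and write $T_\rec=(\tau\otimes\theta)\Ha^1\mres E$. Allowing $\theta$ to vanish, we may assume by (F3) that $E$ contains the atoms of almost every slice $\langle T,\ell,t\rangle$. By the coarea formula and the uniqueness of disintegrations, the restriction of almost every slice to $E$ is atomic with weights $\pm\theta$. The restrictions to the complement of $E$ are non-atomic and disintegrate $T_\diff\mres d\ell$.

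By (F3), we can apply \eqref{e:zero} to the slices of $R_h$ and $T$ for almost every $t$. The coarea formula and Fatou's lemma give
\[
\lambda(\overline U)\ge\liminf_h\lambda_{R_h}(U)\ge\int_{E\cap U}\cost(\theta)|\ell(\tau)|\,d\Ha^1+\cc(s)\|T_\diff\mres d\ell\|(U).
\]
As $U$ is arbitrary, $\lambda\ge\cost(\theta)|\ell(\tau)|\Ha^1\mres E+\cc(s)\|T_\diff\mres d\ell\|$. On $\{\theta\neq0\}$ we take the supremum over a countable dense set of functionals $\ell$, using $\sigma=\sup|\ell|$. On the complement we use suitable multiples of the $n$ coordinate functions.
\end{proof}

\subsection{Lipschitz deformations}
For a Lipschitz map $\phi:\R^n\to\R^n$, let $\lip\phi(x)$ be the limit, as $r\to0$, of the Lipschitz constant of $\phi$ on $B(x,r)$ with respect to $\sigma$. This function is bounded and upper semi-continuous.

\begin{lem}\label{l:push}
If $P$ is polyhedral and $\phi(\spt P)\subset K$, then $\E(\phi_\sharp P)\le\int\lip\phi\,d\lambda_P$. If $\phi(K)\subset K$ and $\lambda$ is an energy measure of $T$, then $\E(\phi_\sharp T)\le\int\lip\phi\,d\lambda$.
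\end{lem}

\begin{proof}
Let $s$ be an edge of $P$. Polygons inscribed in the curve $\phi|_s$ lie in $K$, and their $\sigma$-length is at most $\int_s\lip\phi\;\sigma(\tau)\,d\Ha^1$. They converge to $\phi_\sharp\cur s$ in the flat norm as the mesh tends to zero. The first claim follows by subadditivity. For the second, apply the first to a sequence defining $\lambda$, and use the flat continuity of $\phi_\sharp$ and the upper semi-continuity of $\lip\phi$.
\end{proof}

\begin{remark}\label{r:K}
Let $\phi$ be the Euclidean nearest-point projection onto $K$. If $\sigma$ is Euclidean, Lemma \ref{l:push} shows that neither $\E(T)$ nor $W(\nu)$ changes when $K$ is enlarged, so we recover the problem of \cite{MMST}. For general $\sigma$, let $\LL$ be the energy associated with the cost $|\theta|$. Then $\LL\ge c\,\M$ by lower semi-continuity of the mass. By (F1) and the same projection, $\LL$ is finite on every flux.
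\end{remark}

\section{Proof of the existence Theorem \ref{t:existence}}\label{s:existence}

\subsection{Monotone costs}
With Lemma \ref{l:lower} at hand, we can follow the strategy of \cite[Section 6]{MMST}.

\begin{proof}[Proof of Theorem \ref{t:existence} in case {\rm(b)}]
We may assume $W(\nu)<\infty$, since otherwise any flux, for instance a cone over $\nu$, is a minimizer. Let $T$ be a flux with finite energy. For a Borel map $f:\R^n\to[0,1]^m$, set $fT:=(f_1T_1,\dots,f_mT_m)$. We claim that $\E(fT)\le\E(T)$.

If $f$ is smooth and $P$ is polyhedral, piecewise constant approximation of $f$ on the edges and monotonicity give $\E(fP)\le\E(P)$. Multiplication by $f$ is flat continuous, so the claim holds for smooth $f$. It follows in general by approximation in $L^1(\|T\|)$.

Choose $f$ by applying (F5) to each component. Then $fT$ is a flux for $\nu$ whose rectifiable part has multiplicity bounded in terms of $\nu$. Lemma \ref{l:lower} and \eqref{e:cs} give $\M(fT)\le C\,\E(fT)\le C\,\E(T)$. Hence there is a minimizing sequence with bounded masses, and we conclude by (F1).
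\end{proof}

The same argument applies to the problem of \cite{BM}, in which supports are unconstrained. For $m=1$ the next statement is proved there for hypermetric norms, a class which contains all planar norms but not, for instance, the maximum norm on $\R^3$.

\begin{cor}[Anisotropic branched transport]\label{c:BM}
Let $\sigma$ be any norm, let $\cost$ be monotone with $\cost(\theta)/|\theta|\to\infty$ as $\theta\to0$, and let $\nu$ be a finite $\R^m$-valued measure on $\R^n$. If the infimum of $\lambda_R(\R^n)$ among rectifiable currents with $\partial R=\nu$ is finite, then it is attained.
\end{cor}

\begin{proof}
By (F5) and \eqref{e:cs}, there is a minimizing sequence with bounded masses. We may assume $R_h\wto T$, and then $\partial T=\nu$. Let $\chi$ be a smooth compactly supported function with values in $[0,1]$, equal to $1$ on a given ball $B$. Then $\lambda_{\chi R_h}\le\lambda_{R_h}$, and $\Fl(\chi R_h-\chi T)\to0$ by (F1). Since $\cc(s)\to\infty$ as $s\to0$, Lemma \ref{l:lower} shows that $\|T_\diff\|(B)=0$ and that $\lambda_{T_\rec}(B)$ does not exceed the infimum. The ball $B$ is arbitrary.
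\end{proof}

\subsection{A density estimate up to the marginals}
For the rest of this section we assume (a). By rescaling, we suppose that $K$ has $\sigma$-diameter less than $1$. By \eqref{e:omega}, the function $\omega$ is concave, $\omega$ and $\Lambda$ are non-decreasing, and
\begin{equation}\label{e:scaling}
\omega(\delta s)\le\delta^{1/2}\omega(s),\qquad\Lambda(\delta t)\ge\delta\Lambda(t)\qquad\text{for }0<\delta\le1 .
\end{equation}
Replacing $\beta(t)$ with $\beta(t)+t$ adds the constant $n$ to $\Lambda$, which affects neither \eqref{e:growth} nor \eqref{e:strong}. We may therefore assume that $\cost(\theta)+|\theta|\le\beta(|\theta|)$. We work with the penalized energies
\[
\E_\e:=\E+\e\LL,\qquad 0\le\e\le1 .
\]
The next lemma is the usual dyadic construction, see \cite{Xia03,BW} and \cite[Section 7]{MMST}.

\begin{lem}\label{l:connect}
Let $x\in K$, and let $\xi$ be an $\R^m$-valued measure concentrated on $K\cap B(x,r)$. There is a flux $S$ for $\xi-\xi(K)\delta_x$ with $\E_1(S)\le Cr\,\omega(\M(\xi))$, where $C=C(n,\sigma)$.
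\end{lem}

\begin{proof}
Subdivide dyadically a half-open cube of side $Cr$ containing $B(x,r)$. In every subcube $Q$ meeting $K$ choose a point $x_Q\in Q\cap K$, taking $x$ for the initial cube. Let $S_k$ be the sum, over such cubes $Q$ of generation $k\ge1$, of the segments from the point of the parent of $Q$ to $x_Q$, with multiplicity $\xi(Q)$. By concavity of $\beta$,
\[
\E_1(S_k)\le Cr\,2^{(n-1)k}\beta\big(2^{-nk}\M(\xi)\big)\le Cr\int_{2^{-nk}}^{2^{-n(k-1)}}\beta\big(\M(\xi)y\big)\,y^{\frac1n-2}\,dy .
\]
Thus $S:=\sum_kS_k$ converges in mass and has the required properties.
\end{proof}

Fix $M\ge1$ and a datum $\nu$ with $\M(\nu)\le M$. Let $T$ minimize $\E_\e$ among the fluxes for $\nu$, for some $\e\in[0,1]$. Unless otherwise stated, constants now depend only on $n,\sigma,\cost,\beta$ and $M$. By Lemma \ref{l:connect}, $\E_\e(T)\le C$. Let $\lambda:=\lambda'+\e\lambda''$, where $\lambda'$ and $\lambda''$ are energy measures of $T$ for $\E$ and $\LL$. For $x\in K$ and $k\ge0$, set
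\[
a_k(x):=\|\nu\|\big(B(x,2^{-k})\setminus B(x,2^{-k-1})\big),\qquad\text{so that}\quad\sum_{k\ge0}a_k(x)\le M .
\]

\begin{prop}[Density estimate]\label{p:density}
For every $x\in K$ and every integer $J\ge0$,
\begin{equation}\label{e:density}
2^J\lambda\big(B(x,2^{-J})\big)\le C\Big(1+\sum_{k<J}\omega(a_k(x))\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $B_r:=B(x,r)$ and $e(r):=\lambda(B_r)$. Let $2^{-j-1}<r\le2^{-j}$ with $j\geq 0$. Applying Lemma \ref{l:connect} to the part of $\nu\mres B_r$ in each dyadic annulus and summing, we obtain a flux $S$ for $\nu\mres B_r-\nu(B_r)\delta_x$ with
\[
\E_1(S)\le w(r):=C\sum_{k\ge j}2^{-k}\omega(a_k(x)).
\]
Note that an atom of $\nu$ at $x$ does not have to be moved.

Suppose that $e$ is differentiable at $r$ and that $\|\nu\|(\partial B_r)=0$. For $t>0$, let $f$ be the continuous function which vanishes on $[0,r]$, is affine on $[r,r+t]$, and is the identity on $[r+t,\infty)$. The function $\chi(\rho):=f(\rho)/\rho$ is non-decreasing with values in $[0,1]$. Therefore
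\[
\phi(y):=x+\chi(\rho)(y-x),\qquad\rho=\sigma(y-x),
\]
maps $K$ into $K$, and almost everywhere
\[
\sigma(D\phi(y)v)\le\big(\chi(\rho)+\rho\chi'(\rho)\big)\sigma(v)=f'(\rho)\sigma(v).
\]
Hence $\lip\phi=0$ on $B_r$, $\lip\phi\le1+r/t$ on $U_t:=\overline{B_{r+t}}\setminus B_r$, and $\lip\phi=1$ elsewhere.

The datum $\nu\mres U_t-\phi_\sharp(\nu\mres U_t)$ tends to zero in mass as $t\to0$. By Lemma \ref{l:connect} it has a flux $S_t$ with $\E_1(S_t)\to0$. Now $\phi_\sharp T+S+S_t$ is a flux for $\nu$. Minimality and Lemma \ref{l:push}, applied to both $\E$ and $\LL$, give
\[
\lambda(K)\le\lambda(K)-e(r)+\frac rt\,\lambda(U_t)+w(r)+\E_1(S_t).
\]
Letting $t\to0$, we find that $e(r)\le re'(r)+w(r)$ for almost every $r\in(0,1)$.

Since $e$ is non-decreasing, the singular part of its derivative is non-negative, and we can integrate the inequality $(e/r)'\ge-w/r^2$. This yields
\[
2^Je(2^{-J})\le e(1)+\int_{2^{-J}}^1\frac{w(r)}{r^2}\,dr\le C+C\sum_{j<J}\sum_{k\ge j}2^{j-k}\omega(a_k(x)).
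\]
The double sum is at most $2\sum_{k<J}\omega(a_k(x))+2\omega(M)$.
\end{proof}

\subsection{Integrability of the multiplicity}
The series $\sum_k\omega(a_k(x))$ may diverge at some points. However, \eqref{e:density} itself prevents $\lambda$ from concentrating near them.

\begin{prop}[A priori bound]\label{p:apriori}
Write $T_\rec=(\tau\otimes\theta)\Ha^1\mres E$. For every $p\in[1,\infty)$,
\[
\M(T_\diff)+\int_E|\theta|^p\,d\Ha^1\le C(p,\nu),
\]
with a constant independent of $\e$ and $T$. If \eqref{e:strong} holds, the constant depends on $\nu$ only through $M$.
\end{prop}

\begin{proof}
The bound on $T_\diff$ follows from Lemma \ref{l:lower}. Set
\[
h(J):=\sup_{x\in K}\sum_{k<J}\omega(a_k(x)),\qquad V_J(x):=\sum_{k\ge J}\omega(a_k(x)).
\]
By Lemma \ref{l:lower}, $\lambda\ge c\,\cost(\theta)\Ha^1\mres E$. Lebesgue's differentiation theorem on the $C^1$ curves covering $E$ then gives $\cost(\theta(x))\le C\liminf_{r\to0}\lambda(B(x,r))/r$ for $\Ha^1$-a.e.\ $x\in E$. At such points, \eqref{e:density} implies
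\begin{equation}\label{e:pointwise}
\cost(\theta(x))\le C\big(1+h(J)+V_J(x)\big)\qquad\text{for every }J .
\end{equation}

\emph{Step 1: estimate of $V_J$.} By \eqref{e:density}, $\lambda(B(y,2^{-k}))\le C(k+1)2^{-k}$ for every $y\in K$. By Fubini's theorem,
\[
\int a_k\,d\lambda\le\int\lambda(B(y,2^{-k}))\,d\|\nu\|(y)\le C(k+1)2^{-k}.
\]
Since $\omega(a_k)\le Ca_k^{1/2}$ by \eqref{e:scaling}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:tail}
\lambda(\{V_J>1\})\le\int V_J\,d\lambda\le C\sum_{k\ge J}\big((k+1)2^{-k}\big)^{1/2}\le C\,2^{-J/3}.
\end{equation}

\emph{Step 2: estimate of $h$.} By concavity, for $J\ge1$,
\begin{equation}\label{e:head1}
h(J)\le J\omega(M/J)\le M\Lambda(J).
\end{equation}
For fixed $\nu$ this can be improved. Given $\delta\in(0,1)$, let $I$ be the finite set of atoms of $\|\nu\|$ of mass at least $\delta/2$. By compactness, there is $k_0$ such that $\|\nu\|(B(x,2^{-k_0})\setminus I)\le\delta$ for every $x\in K$. Thus, after discarding at most $k_0+\#I$ indices, the numbers $a_k(x)$ add up to at most $\delta$. By concavity and \eqref{e:scaling},
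\begin{equation}\label{e:head2}
h(J)\le C(\nu,\delta)+J\omega(\delta/J)\le C(\nu,\delta)+\delta^{1/2}\Lambda(J).
\end{equation}

\emph{Step 3: conclusion.} Let $\Theta(J):=\inf\{\cost(z):|z|^p\ge2^{J/4}\}$. By \eqref{e:growth} and \eqref{e:scaling}, we have $\Theta(J)\to\infty$ and $\liminf_J\Theta(J)/\Lambda(J)>0$. Hence \eqref{e:head2} gives
\[
\frac{1+h(J)}{\Theta(J)}\longrightarrow0 .
\]
Under \eqref{e:strong} the same follows from \eqref{e:head1}, uniformly over data with $\M(\nu)\le M$.

By \eqref{e:pointwise}, there is therefore $J_0$ such that, for $J\ge J_0$, we have $V_J>1$ and $\cost(\theta)\ge1$ almost everywhere on $E_J:=\{x\in E:|\theta(x)|^p\ge2^{J/4}\}$. By \eqref{e:tail}, $\Ha^1(E_J)\le C2^{-J/3}$, and so
\[
\int_{E_{J_0}}|\theta|^p\,d\Ha^1\le C\sum_{J\ge J_0}2^{(J+1)/4}\,2^{-J/3}\le C .
\]
On $E\setminus E_{J_0}$ we have $|\theta|^p\le C(p,J_0)\,\cost(\theta)$ by \eqref{e:cs}, and $\int_E\cost(\theta)\,d\Ha^1\le C$.
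\end{proof}

\begin{proof}[Proof of Theorem \ref{t:existence} in case {\rm(a)}]
For $\e>0$ we have $\E_\e\ge c\,\e\,\M$. By Lemma \ref{l:connect} and (F1), $\E_\e$ has a minimizer $T_\e$ among the fluxes for $\nu$. Proposition \ref{p:apriori} with $p=1$ bounds $\M(T_\e)$ independently of $\e$. Along a sequence $\e\to0$, the currents $T_\e$ thus converge in the flat norm to a flux $T$. Every flux $S$ for $\nu$ has $\LL(S)<\infty$, so that
\[
\E(T)\le\liminf_{\e\to0}\E_\e(T_\e)\le\lim_{\e\to0}\E_\e(S)=\E(S).
\]
Hence $T$ is a minimizer. The remaining assertions follow from Lemma \ref{l:connect} and from Proposition \ref{p:apriori} with $\e=0$.
\end{proof}

\subsection{Proof of the stability Theorem \ref{t:stability}}
The masses of the $\nu_h$ are bounded, so those of the $T_h$ are bounded by Proposition \ref{p:apriori}. The rest of the argument is as in \cite[Section 7]{MMST}.

We claim that $W(\xi_h)\to0$, where $\xi_h:=\nu_h-\nu$. It suffices to consider subsequences along which $\|\xi_h\|$ converges weakly-$*$. Cover $K$ with $N\le C\delta^{-n}$ disjoint half-open cubes of side $\delta$, each meeting $K$, whose boundaries are negligible for the limit measure. Then $\xi_h(Q)\to0$ for each of these cubes. By Lemma \ref{l:connect} and concavity, moving every $\xi_h\mres Q$ to a point of $Q\cap K$ costs in total at most $C\delta N\omega(C/N)\le C\delta\Lambda(\delta^{-n})$. The resulting atomic datum tends to zero in mass. Using Lemma \ref{l:connect} again, we get $\limsup_hW(\xi_h)\le C\delta\Lambda(\delta^{-n})$. This tends to zero with $\delta$, because $\Lambda(t)=o(t^{1/n})$.

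By subadditivity, $W(\nu_h)\to W(\nu)$. A subsequential limit $T$ of $T_h$ is a flux for $\nu$, and it is a flat limit by (F1). Hence $\E(T)\le\lim_hW(\nu_h)=W(\nu)$. \qed

\section{Proof of the sharpness Theorem \ref{t:sharp}}\label{s:sharp}

We first prove (i). If $\liminf_{t\to\infty}\psi(t)/t>0$, then $\cost(\theta)\ge c|\theta|$ by \eqref{e:cs}. Thus $\E\ge c\,\M$, and (F1) applies. If $\alpha>1-1/n$, subadditivity shows that every cost in $\mathscr C_m(\alpha,\psi)$ is admissible with $\beta(t)=C(t^\alpha+t)$. Then $\Lambda(t)\le Ct^{1-\alpha}$ for $t\ge1$, and Theorem \ref{t:existence} applies.

The remainder of the section proves (ii). From now on $\sigma$ is Euclidean, so $K$ may be chosen freely by Remark \ref{r:K}. We write $\mathbf B$ for the closed unit ball. A counterexample with $m$ materials yields one with more materials: add to the cost the norm of the new variables, and give them zero datum. Since $\mathscr C_m(\alpha,\psi)$ increases as $\alpha$ decreases, we may assume $\alpha\ge1-1/n$. Replacing $\psi(t)$ with $\min\{t,\psi(t)/\psi(1)\}$, we may also assume that $\psi(t)=t$ on $[0,1]$. Note that $\psi$ is non-decreasing and subadditive, and that $\psi(t)\le t$.

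The construction has two layers. In the first, six materials flowing along the sides of a triangle force a much larger circulation of a seventh one. In the second, these six flows are induced by a datum of very small mass.

\subsection{A cost which forces large cycles}\label{ss:inner}
Let $H_j\ge1$, for $j\ge1$, be numbers to be chosen later. Set
\[
L_j:=4^{j+3}\psi(H_j),\qquad\rho_j:=2^{-j-3}L_j,\qquad p_j:=L_j(\cos2^{-j},\sin2^{-j})\in\R^2 .
\]
Then $\sum_j\psi(H_j)/\rho_j=1/8$. The points of the disc of center $p_j$ and radius $\rho_j$ have argument between $\frac34 2^{-j}$ and $\frac54 2^{-j}$, so these discs lie in pairwise disjoint sectors. For $z,y\in\R^2$, define
\begin{align*}
g_j(z)&:=\big(1-|z-p_j|/\rho_j\big)_+-\big(1-|z+p_j|/\rho_j\big)_+, &
t_j(z)&:=\min\{|z|/\rho_j,1\},\\
d(z,y)&:=2\sum_j\psi(H_j)\,|g_j(z)-g_j(y)|, &
\A(z)&:=|z|+6\sum_j\psi(H_j)\,t_j(z).
\end{align*}
We have $d(z,y)\le\frac14|z-y|$ and $\A(z)\le\frac74|z|$. Let $D:\R^2\times\R\to[0,\infty)$ be an even function such that
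\begin{equation}\label{e:D}
D(0,b)=\psi(|b|),\qquad|D(z,b)-D(z',b')|\le d(z,z')+\psi(|b-b'|).
\end{equation}
For $a=(a^1,a^2,a^3)\in(\R^2)^3=\R^6$ and $b\in\R$, set
\[
\cost_*(a,b):=\sum_{i=1}^3\A(a^i)+\inf\Big\{\sum_{i=1}^3D(a^i,b_i)\ :\ b_1+b_2+b_3=b\Big\}.
\]
By \eqref{e:D}, if all blocks of $a$ other than $a^i$ vanish, then $\cost_*(a,b)=\A(a^i)+D(a^i,b)$.

\begin{lem}\label{l:inner}
The function $\cost_*$ is a Lipschitz cost on $\R^7$, and
\begin{equation}\label{e:inner}
\tfrac34\sum_i|a^i|+\psi(|b|)\le\cost_*(a,b)\le2\sum_i|a^i|+\psi(|b|).
\end{equation}
\end{lem}

\begin{proof}
The bounds follow from $|D(z,b)-\psi(|b|)|\le|z|/4$. Together with subadditivity, they imply Lipschitz continuity. It is therefore enough to show that $\A(z)+D(z,b)$ is subadditive. Let $|z'|\le|z|$. Using \eqref{e:D} twice,
\[
D(z+z',b+b')\le D(z,b)+D(z',b')+d(z,z+z')+d(0,z').
\]
Consider the $j$-th term of $d(z,z+z')+d(0,z')$. If $|z|<\rho_j$ it vanishes, because $g_j=0$ on the disc of radius $2\rho_j$ about the origin. Otherwise $t_j(z)=1$, and the term is at most
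\[
6\psi(H_j)\,t_j(z')\le6\psi(H_j)\big(t_j(z)+t_j(z')-t_j(z+z')\big).
\]
Since $|\cdot|$ and all the $t_j$ are subadditive, $d(z,z+z')+d(0,z')\le\A(z)+\A(z')-\A(z+z')$.
\end{proof}

Let $\E_*$ be the energy associated with $\cost_*$. Consider an equilateral triangle in $\mathbf B$, centered at the origin, with cyclically oriented sides $s_1,s_2,s_3$. Let $\Gamma_i$ be the oriented line containing $s_i$, and let $\Sigma:=\sum_i\cur{s_i}$, which is a cycle. A \emph{configuration} is a triple $A=(A^1,A^2,A^3)$, where $A^i$ is a polyhedral current supported in $\Gamma_i\cap\mathbf B$, with multiplicity $a^i:\Gamma_i\to\R^2$. We set $W_*:=\sum_i\int_{\Gamma_i}\A(a^i)\,d\Ha^1$.

\begin{lem}\label{l:lines}
Every flux $S=(S^a,S^b)$ for the datum $(\partial A,0)$ satisfies $\E_*(S)\ge W_*$. If equality holds, then $S^a=A$, and the multiplicity $b$ of $S^b_\rec$ satisfies $D(a^i,b)=0$ almost everywhere on $\Gamma_i$, for each $i$.
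\end{lem}

\begin{proof}
Write $S^a=(S^1,S^2,S^3)$, and let $\E'$ be the energy associated with the cost $\A(z)-|z|$ on $\R^2$. Since $D\ge0$, the definition of the energy gives $\E_*(S)\ge\sum_i(\M(S^i)+\E'(S^i))$. The orthogonal projection onto $\Gamma_i$ maps $S^i$ to $A^i$, because a compactly supported cycle in a line vanishes. It increases neither $\M$ nor $\E'$. Hence $\E_*(S)\ge W_*$.

In case of equality, $\M(S^i)=\M(A^i)$, which forces both components of $S^i$ to be parallel to $\Gamma_i$ almost everywhere. As $\partial(S^i-A^i)=0$, the measure $S^i-A^i$ then has zero derivative in the direction of $\Gamma_i$. Having compact support, it vanishes. Finally, Lemma \ref{l:lower} gives $\E_*(S)\ge W_*+\sum_i\int_{\Gamma_i}D(a^i,b)\,d\Ha^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(ii)} for $\alpha=1$]
Here $\psi$ is bounded, and we may take $\psi(t)=\min\{t,1\}$. Choose $H_j=1$ for all $j$, and
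\[
D(z,b):=(1-|g_1(z)|)\,\psi(|b|)+|g_1(z)|\,e^{-|b|}.
\]
Then \eqref{e:D} holds and $\cost_*\in\mathscr C_7(1,\psi)$. Take a triangle with unit sides, and $A^i:=p_1\cur{s_i}$. For $t>0$ we have $\E_*(A,t\Sigma)=W_*+3e^{-t}$. By Lemma \ref{l:lines}, the infimum for $(\partial A,0)$ is $W_*$. It is not attained, since $D(p_1,\cdot)$ never vanishes.
\end{proof}

From now on $\alpha<1$, and we use a different $D$. Let $G(y):=\pm H_j$ if $\pm g_j(y)\ge1/2$ for some $j$, and $G(y):=0$ otherwise. Define
\[
D(z,b):=\inf_{y\in\R^2}\big\{d(z,y)+\psi(|b-G(y)|)\big\}.
\]
This function is even, and it satisfies \eqref{e:D} because $\psi(|G(y)|)\le d(0,y)$. Moreover, $d(p_j,y)\ge\psi(H_j)$ whenever $G(y)\ne H_j$. Thus
\begin{equation}\label{e:zeros}
D(z,G(z))=0\quad\text{for all }z,\qquad D(p_j,b)=0\ \Longrightarrow\ b=H_j .
\end{equation}
We say that a configuration has \emph{type} $(j,l)$ if $a^1=p_j$ on a segment of length $l>0$ and if, for each $i$, the function $G(a^i)$ equals $H_j$ almost everywhere on $s_i$ and $0$ almost everywhere on $\Gamma_i\setminus s_i$.

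\begin{lem}\label{l:forced}
Let $A$ have type $(j,l)$. Then $\E_*(A,H_j\Sigma)=W_*$. Moreover, there is $\delta>0$ such that every flux $S$ for $(\partial A,0)$, supported in $\mathbf B$ and with $\E_*(S)\le W_*+\delta$, satisfies $\M(S^b)\ge H_jl/2$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{e:zeros}. If the second failed, \eqref{e:inner} and (F1) would produce a flux with $\E_*(S)\le W_*$ and $\M(S^b)\le H_jl/2$. But Lemma \ref{l:lines} and \eqref{e:zeros} give $\M(S^b)\ge H_jl$ for such a flux.
\end{proof}

\subsection{Rigid families of segments}
Let $F(t):=\sign(t)|t|^\alpha$. For a real polyhedral current $Y$, let $FY$ be the current obtained by applying $F$ to the multiplicity. We call a real polyhedral current $Z$ \emph{$\e$-rigid} if
\begin{equation}\label{e:rigid}
\sup_{\Lip u\le1}\partial(FZ-FY_h)(u)\le5\big(\M(FY_h)-\M(FZ)\big)+\e+o(1)
\end{equation}
for every sequence of real polyhedral currents $Y_h$ with equibounded supports and $\Fl(\partial Y_h-\partial Z)\to0$.

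To each segment we associate the open ball centered at its midpoint whose radius is twice its length. We call $Z$ \emph{sparse with multiplicity} $\eta>0$ if it is $\eta$ times a finite sum of oriented segments whose associated balls are pairwise disjoint.

\begin{lem}\label{l:rigid}
Let $R\ge1$, and let $Z=Z_1+\dots+Z_N$, where the $Z_k$ have disjoint supports, $Z_k$ is sparse with multiplicity $\eta_k$, and $\eta_{k+1}\le R^{-2}\eta_k$. Then $Z$ is $\e$-rigid with
\[
\e=12\,\vartheta\,\M(FZ),\qquad\vartheta:=(1-\alpha)R^{-\alpha}+\alpha R^{\alpha-1}.
\]
In particular, a sparse current is $\e$-rigid for every $\e>0$.
\end{lem}

\begin{proof}
Fix $u$ with $\Lip u\le1$. Let $\gamma$ be concave and non-decreasing, with $\gamma(0)=0$. For a real polyhedral current $Y$, oriented so that its multiplicity $\theta$ is non-negative, set
\[
J_\gamma(Y):=\int\gamma(\theta)\,(5+\partial_\tau u)\,d\Ha^1 .
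\]
The weight $5+\partial_\tau u$ lies in $[4,6]$. The functional $J_\gamma$ is subadditive, because $t\mapsto\gamma(t_+)$ is subadditive on $\R$. For $\gamma(t)=t^\alpha$ we write $J$, so that $J(Y)=5\M(FY)+\partial(FY)(u)$. We must prove that $J(Z)\le J(Y_h)+\e+o(1)$, uniformly in $u$.

\emph{Step 1: if $Z'$ is sparse with multiplicity $\eta$ and $\partial Y=\partial Z'$, then $J_\gamma(Z')\le J_\gamma(Y)$.} We use disjoint families of cuts, as in the moat bounds of combinatorial optimization. Let $[x,y]$ be a segment of $Z'$, with associated ball $B$, and set $\varrho(z):=5|z-x|+u(z)-u(x)$. Then
\[
\{\varrho<\varrho(y)\}\subset B(x,\tfrac32|y-x|)\subset B .
\]
For $0<t<\varrho(y)$ we therefore have $\partial Y(\{\varrho<t\})=-\eta$. Hence the multiplicities $\theta_e$ of the edges $[x_e,y_e]$ of $Y$ with $\varrho(x_e)<t\le\varrho(y_e)$ add up to at least $\eta$, and the numbers $\gamma(\theta_e)$ add up to at least $\gamma(\eta)$. Let $f:=\min\{\varrho,\varrho(y)\}$. Integrating in $t$,
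\[
\gamma(\eta)\varrho(y)\le\sum_e\gamma(\theta_e)\big(f(y_e)-f(x_e)\big)_+\le\int_B\gamma(\theta)(5+\partial_\tau u)\,d\Ha^1 .
\]
The last inequality holds because $\partial_\tau f\le5+\partial_\tau u$ and $f$ is constant outside $B$. Summing over the segments of $Z'$ proves the claim.

\emph{Step 2.} We have $t^\alpha=\alpha(1-\alpha)\int_0^\infty\min\{t,s\}s^{\alpha-2}\,ds$. Let $\gamma_k(t)$ be the same expression with the integral restricted to $(\eta_k/R,R\eta_k)$. These intervals are disjoint, so $\sum_k\gamma_k(t)\le t^\alpha$. Each $\gamma_k$ is concave, non-decreasing and Lipschitz, and a direct computation gives $\gamma_k(\eta_k)=(1-\vartheta)\eta_k^\alpha$. Consequently $\sum_{k\ne i}\gamma_k(\eta_i)\le\vartheta\eta_i^\alpha$ for each $i$.

By (F4), there are polyhedral currents $X_h$ with $\partial X_h=\partial Z-\partial Y_h$ and $\M(X_h)\to0$. The current $Y_h+X_h-\sum_{i\ne k}Z_i$ has boundary $\partial Z_k$. By Step 1 and subadditivity,
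\[
(1-\vartheta)J(Z_k)=J_{\gamma_k}(Z_k)\le J_{\gamma_k}(Y_h)+6\Lip(\gamma_k)\M(X_h)+\sum_{i\ne k}J_{\gamma_k}(-Z_i).
\]
Summing over $k$ gives $(1-\vartheta)J(Z)\le J(Y_h)+o(1)+6\vartheta\M(FZ)$. We conclude because $J(Z)\le6\M(FZ)$. For the last assertion, take $N=1$ and $R$ large.
\end{proof}

\subsection{Inducing large flows with small data}
We introduce $48$ more materials $\eta=(\eta_{\kappa q})$, indexed by a \emph{color} $\kappa\in\{1,\dots,8\}$ and by $q\in\{1,\dots,6\}$. Set $[\eta]:=\sum_{\kappa,q}|\eta_{\kappa q}|^\alpha$, and define $\Phi(\eta)\in\R^6$ by $\Phi(\eta)_q:=\sum_\kappa F(\eta_{\kappa q})$. Our cost on $\R^{55}$ is
\begin{equation}\label{e:outer}
\cost(\eta,a,b):=\max\big\{|\eta|,\ 10[\eta]+\cost_*(a+\Phi(\eta),b)\big\}.
\end{equation}
The second entry is modeled on the twisted sums of Kalton and Peck \cite{KP}. It attains the maximum when all $|\eta_{\kappa q}|\le1$.

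The two functions $|t|^\alpha\pm F(t)=2((\pm t)_+)^\alpha$ are subadditive, which means that
\[
|F(t+t')-F(t)-F(t')|\le|t|^\alpha+|t'|^\alpha-|t+t'|^\alpha .
\]
Together with Lemma \ref{l:inner}, this shows that the second entry in \eqref{e:outer} is subadditive, and hence so is $\cost$. Clearly $\cost$ is even, continuous, and of order $O(|\theta|^\alpha)$ at the origin. By \eqref{e:inner},
\[
\cost(\eta,a,b)\ge c\big(|\eta|+|a|+\psi(|b|)\big)\ge c\,\psi(|(\eta,a,b)|).
\]
Thus $\cost\in\mathscr C_{55}(\alpha,\psi)$. From now on, $\E$ and $W$ refer to this cost. For a polyhedral current $Z=(Z_{\kappa q})$, we write $[Z]:=\sum_{\kappa,q}\M(FZ_{\kappa q})$ and $(\Phi Z)_q:=\sum_\kappa FZ_{\kappa q}$.

\begin{prop}\label{p:induce}
Let $A$ and $\delta$ be as in Lemma \ref{l:forced}, and let $\e:=\delta/120$. Let $Z=(Z_{\kappa q})$ and $X=(X_q)$ be polyhedral currents in $\mathbf B$ such that:
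\begin{itemize}
\item[(1)] each $Z_{\kappa q}$ is $\e$-rigid and has multiplicity bounded by $1$;
\item[(2)] $\partial X=\partial(\Phi Z)-\partial A$, and $\M(X_q)\le\e$ for each $q$.
\end{itemize}
Then every minimizer $T$ for the datum $(\partial Z,0,0)$ which is supported in $\mathbf B$ satisfies $\M(T)\ge H_jl/2$.
\end{prop}

\begin{proof}
The current $(Z,A+X-\Phi Z,H_j\Sigma)$ is a flux for this datum. By Lemma \ref{l:forced} and \eqref{e:inner},
\begin{equation}\label{e:upper}
\E(T)\le10[Z]+\E_*(A+X,H_j\Sigma)\le10[Z]+W_*+12\e .
\end{equation}
Let $P_h=(Y_h,P_h^a,P_h^b)$ be polyhedral currents in $\mathbf B$ converging to $T$ in the flat norm, with $\E(P_h)\to\E(T)$. By \eqref{e:outer},
\[
\E(P_h)\ge10[Y_h]+\E_*(P_h^a+\Phi Y_h,P_h^b).
\]
Apply \eqref{e:rigid} and (F4) to each of the $48$ components of $Y_h$, and sum over the colors. We obtain polyhedral currents $Q_h$ in $\mathbf B$, with coefficients in $\R^6$, such that
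\[
\partial Q_h=\partial(\Phi Z)-\partial(\Phi Y_h),\qquad\sum_q\M((Q_h)_q)\le5([Y_h]-[Z])+48\e+o(1).
\]
By (F4), there are also polyhedral currents $X_h$ in $\mathbf B$ with $\partial X_h=-\partial P_h^a$ and $\M(X_h)\to0$. Then
\[
S_h^a:=P_h^a+\Phi Y_h+Q_h-X+X_h
\]
has boundary $\partial A$. By subadditivity, \eqref{e:inner} and \eqref{e:upper},
\[
\E_*(S_h^a,P_h^b)\le\E(P_h)-10[Z]+108\e+o(1)\le W_*+\delta+o(1).
\]
In particular the masses of the $S_h^a$ are bounded, so a subsequence converges in the flat norm to a normal current $S^a$. The $P_h^b$ converge to the last component $T^b$ of $T$. Thus $(S^a,T^b)$ is a flux for $(\partial A,0)$ in $\mathbf B$ with $\E_*(S^a,T^b)\le W_*+\delta$. Lemma \ref{l:forced} gives $\M(T^b)\ge H_jl/2$.
\end{proof}

\begin{prop}\label{p:blocks}
Let $1-1/n\le\alpha<1$, and suppose that \eqref{e:sharp} fails. The numbers $H_j$ can be chosen so that, for every $j$, there is a datum $\nu_j$ in $\mathbf B$ with the following properties:
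\begin{itemize}
\item[(1)] $\M(\nu_j)\le96\cdot2^{-j}$;
\item[(2)] there is a flux $R_j$ for $\nu_j$ in $\mathbf B$ with $\M(R_j)+\E(R_j)\le78L_j$;
\item[(3)] every minimizer for $\nu_j$ supported in $\mathbf B$ has mass at least $2^jL_j$.
\end{itemize}
\end{prop}

\begin{proof}
In each of the two cases below, $H_j$ depends only on $j$, $\alpha$ and $\psi$. The cost is therefore fixed before the data are constructed. We will take $\nu_j:=(\partial Z,0,0)$, with $Z$ as in Proposition \ref{p:induce} and $[Z]\le6L_j$. Then (2) holds with $R_j:=(Z,0,0)$, since $\M(R_j)\le[Z]$ and $\E(R_j)\le12[Z]$.

\smallskip
\emph{Case $\alpha=1-1/n$.} Since $\liminf_{t\to\infty}\psi(t)/t=0$, we can choose $H_j$ with $H_j/2\ge2^jL_j$. Take a triangle with unit sides and $A^i:=p_j\cur{s_i}$. This configuration has type $(j,1)$. Let $\e$ be as in Proposition \ref{p:induce}. Each of the six real components of $A$ has the form $A_q=w\cur s$, where $s$ is a side and $0<w\le L_j$.

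Let $\zeta^{-1}$, $N$ and $R$ be large integers, to be chosen in this order, and let $n_k:=R^k$. For $k=1,\dots,N$, take $n_k^{n-1}$ translates of $s$ by vectors orthogonal to $s$, of length at most $C(n)\zeta$, which form a cubic grid of step $4\zeta/n_k$. We shift the $N$ grids so that they are disjoint. Cut each translate of the $k$-th family into segments of length $\zeta/n_k$, color these cyclically with the eight colors, and give them the multiplicity
\[
\eta_k:=(w/N)^{1/\alpha}\,n_k^{-n}.
\]
Let $Z_{\kappa q}$ be the sum of all the segments of color $\kappa$.

Since $n\alpha=n-1$, we have $n_k^{n-1}\eta_k^\alpha=w/N$. Hence $\sum_\kappa\M(FZ_{\kappa q})=w$, and $(\Phi Z)_q$ is a convex combination of translates of $A_q$. Joining the endpoints of these translates to those of $s$, we obtain $X_q$ with the required boundary and $\M(X_q)\le C\zeta L_j$. We choose $\zeta$ so that this is at most $\e$ and all supports lie in $\mathbf B$.

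The $k$-th family consists of $n_k^n/\zeta$ segments. Therefore
\[
\sum_\kappa\M(\partial Z_{\kappa q})\le2\zeta^{-1}L_j^{1/\alpha}N^{1-1/\alpha}.
\]
We choose $N\ge L_j$ so that this is at most $2^{-j}$. Then (1) holds, and $\eta_k\le1$.

Finally, the segments of a given color in the $k$-th family form a sparse current, and $\eta_{k+1}\le R^{-2}\eta_k$. By Lemma \ref{l:rigid}, each $Z_{\kappa q}$ is $\e$-rigid for $R$ large. Proposition \ref{p:induce} gives (3).

\smallskip
\emph{Case $1-1/n<\alpha<1$.} Let $N:=\lceil(2^jL_j)^{1/(1-\alpha)}\rceil$. For fixed $j$, the failure of \eqref{e:sharp} means that $N=o(\log H_j)$ along a suitable sequence of values $H_j\to\infty$. We can thus choose $H_j$ with
\[
H_j\,10^{-N}\ge N\ge2^jL_j .
\]
The ray through $p_j$ meets the support of no $g_i$ with $i\ne j$. Hence there is $k_*\in\{1,\dots,N\}$ such that $G(kp_j/N)$ equals $0$ for $0\le k<k_*$, and $H_j$ for $k_*\le k\le N$.

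Take a triangle with sides of length $2\cdot10^{-k_*}$. For $k=1,\dots,N$, let $I_k^i\subset\Gamma_i$ be the segment of length $2\cdot10^{-k}$ with the same midpoint $o_i$ and the same orientation as $s_i$. Set
\[
A^i:=\frac{p_j}{N}\sum_{k=1}^N\cur{I_k^i}.
\]
The segments $I_k^i$ are nested and $I^i_{k_*}=s_i$, so this configuration has type $(j,2\cdot10^{-N})$. Each real component of $A$ has the form $A_q=(w/N)\sum_k\cur{I_k^i}$, with $0<w\le L_j$.

For each $k$, join the first endpoint of $I_k^i$ to the second by one half of a regular $16$-gon centered at $o_i$. Give its eight sides the eight colors and the multiplicity $(w/N)^{1/\alpha}\le1$. Let $Z_{\kappa q}$ be the sum of the sides of color $\kappa$. Then $Z$ is supported in $\mathbf B$, $[Z]\le6L_j$, and $\partial(\Phi Z)=\partial A$, so we can take $X=0$.

Since $\cos\frac\pi{16}-4\sin\frac\pi{16}>\frac15$ and $\cos\frac\pi{16}+4\sin\frac\pi{16}<2$, the ball associated with a side of the $k$-th polygon lies in the annulus $\{\frac15 10^{-k}<|x-o_i|<2\cdot10^{-k}\}$. These annuli are disjoint. Thus $Z_{\kappa q}$ is sparse, and it is $\e$-rigid for every $\e>0$. Proposition \ref{p:induce} gives (3). As for (1),
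\[
\M(\nu_j)\le48\cdot2N(L_j/N)^{1/\alpha}=96\,(L_j/N^{1-\alpha})^{1/\alpha}\le96\cdot2^{-j}.\qedhere
\]
\end{proof}

\subsection{A datum without minimizers}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(ii)} for $\alpha<1$]
Let $r_j:=(2^jL_j)^{-1}\le2^{-j}$. Choose a bounded sequence of points $x_j$ such that the closed balls $U_j:=\overline{B(x_j,2r_j)}$ are pairwise disjoint. Push the objects of Proposition \ref{p:blocks} forward by $x\mapsto x_j+r_jx$, keeping their names. Masses and energies of $1$-currents are multiplied by $r_j$. Hence $\M(R_j)+\E(R_j)\le78\cdot2^{-j}$, and every minimizer for $\nu_j$ supported in $\overline{B(x_j,r_j)}$ has mass at least $1$.

The measure $\nu:=\sum_j\nu_j$ is a compactly supported datum. Using almost optimal fluxes for finitely many indices, and $R_j$ for the others, we see that
\[
W(\nu)\le\sum_jW(\nu_j)<\infty .
\]
Suppose that $T$ is a minimizer for $\nu$. Consider the maps
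\[
\phi_j(x):=x_j+\min\big\{|x-x_j|,\,(2r_j-|x-x_j|)_+\big\}\frac{x-x_j}{|x-x_j|}.
\]
Each $\phi_j$ is a $1$-Lipschitz retraction onto $\overline{B(x_j,r_j)}$, and it is constant outside $U_j$. Since $\nu_i(\R^n)=0$ for all $i$, the current $T_j:=(\phi_j)_\sharp T$ is a flux for $\nu_j$. If $\lambda$ is an energy measure of $T$, Lemma \ref{l:push} gives
\[
\sum_jW(\nu_j)\le\sum_j\E(T_j)\le\sum_j\lambda(U_j)\le W(\nu)\le\sum_jW(\nu_j).
\]
Hence every $T_j$ is a minimizer, and $\|T\|(U_j)\ge\M(T_j)\ge1$ for all $j$. This contradicts $\M(T)<\infty$.
\end{proof}

\end{document}
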